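\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
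\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Principal components of jet schemes]{Multiplicities and Hilbert series of principal components of jet schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an irreducible complex affine cone with ideal $I$, and let $P_k$ be the principal component of its scheme of $(k-1)$-jets. For generic determinantal varieties, the multiplicity and the Hilbert series of $P_k$ are known to be the $k$th powers of those of $X$. We study these identities for arbitrary $X$. We prove that $e(P_k)=e(X)^k$ for all $k$ if the ring $\bigoplus I^{(m)}/I^{(m+1)}$ is Noetherian and has rational singularities, and that the converse holds whenever the symbolic blow-up of $I$ is klt. For every Cohen-Macaulay $X$, these equalities force $X$ to have rational singularities. If $I$ is an ideal of minors of any homogeneous matrix and has the expected height, then our condition is necessary and sufficient for both identities. As an application, we obtain the multiplicity formula for all Schubert varieties in Grassmannians and other cominuscule flag varieties. An example shows that in general the multiplicity formula does not imply the formula for Hilbert series.
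\end{abstract}

\maketitle

\section{Introduction}

Let $R=\C[x_1,\dots,x_N]$ be graded by positive degrees of the variables, and let $I$ be a homogeneous prime ideal of height $c$, where $0<c<N$. Write $V=\Aff^N$, let $X\subset V$ be the variety of $I$, and put $n=\dim X=N-c$. The jet scheme $\cJ_{k-1}(X)$ parametrizes the points $x(t)$ of $X$ with values in $\C[t]/(t^k)$. Its \emph{principal component} $P_k=P_k(X)$ is the closure, with reduced structure, of the set of jets with $x(0)\in X_{\reg}$. It has dimension $kn$. We grade its coordinate ring by giving each coefficient of $x_i(t)$ the degree of $x_i$. For a graded scheme $Z$, let $H(Z)$ be the Hilbert series and $e(Z)=\lim_{z\to1}(1-z)^{\dim Z}H(Z)$ the multiplicity. This paper is concerned with the two identities
\begin{align}
e(P_k)&=e(X)^k\quad\text{for all }k\ge1, \tag{M}\\
H(P_k)&=H(X)^k\quad\text{for all }k\ge1. \tag{H}
\end{align}

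Ghorpade, Jonov and Sethuraman \cite{GJS} discovered them for $k=2$ and $X$ the variety of matrices of rank at most one. They proposed that a flat deformation of a power of $X$ lies behind the result, and they raised the question of extending it, first to all generic determinantal varieties and then to other base varieties. After the special cases in \cite{CZ,CXZ}, the first part was settled by Xu and Zuo \cite{XZ} by means of classical invariant theory. Much less is known about the second. Musta\c{t}\u{a} \cite{Mu} proved that a local complete intersection has irreducible jet schemes exactly when it has rational singularities. These jet schemes are then reduced complete intersections, which gives (H) for complete intersections with rational singularities. On the other hand, the formula fails for monomial ideals \cite{GIY}. Rational singularities do not suffice either: we shall see that (M) fails for the cone over the twisted cubic.

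We show that the relevant singularities are those of the graded ring of the \emph{symbolic} powers of $I$. Consider the condition
\begin{equation}
G(I)=\bigoplus_{m\ge0}I^{(m)}/I^{(m+1)}\ \text{ is Noetherian and has rational singularities.}\tag{R}
\end{equation}
For a complete intersection, $G(I)$ is a polynomial ring over $R/I$, and (R) is Musta\c{t}\u{a}'s condition. In general (R) is equivalent to an inequality for log discrepancies, and also to a dimension estimate for jets (Proposition~\ref{criterion}). A related condition in prime characteristic, symbolic $F$-splitting, is studied in \cite{DMN}.

Our main result, Theorem~\ref{main}, states that for every $X$
$$
\text{(R)}\quad\Longleftrightarrow\quad\text{(M) holds and $\Proj\textstyle\bigoplus_m I^{(m)}$ is a klt variety.}
$$
The implication from right to left uses the recent theorem of Z.~Xu \cite{Xu} on free rational curves on singular Fano varieties. From the other implication we deduce (M) for all Schubert varieties in cominuscule flag varieties (Corollary~\ref{schubert}).

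Next, with no assumption on symbolic powers, we prove that (M) forces every section of the dualizing sheaf of $X$ to be regular on a resolution (Theorem~\ref{rational}). Thus
$$
\text{(M) holds and $X$ is Cohen-Macaulay}\quad\Longrightarrow\quad\text{$X$ has rational singularities.}
$$
This extends one half of Musta\c{t}\u{a}'s theorem beyond complete intersections. The closest earlier result is that of de~Fernex and Docampo \cite{dFD}, which gives rationality when the full jet schemes are irreducible. That hypothesis is much stronger than (M), and most determinantal varieties violate it.

Finally, suppose that $I$ is generated by the minors of a fixed size of an arbitrary homogeneous matrix and has the expected height. We then obtain a complete answer (Theorem~\ref{hilbert}):
$$
\text{(H)}\quad\Longleftrightarrow\quad\text{(M)}\quad\Longleftrightarrow\quad\text{(R)}.
$$
This is a common generalization of the theorem of Xu and Zuo and of the graded case of Musta\c{t}\u{a}'s theorem. For instance, the locus where a general $p\times q$ matrix of forms of degree $d$ has rank at most $r$ satisfies (H) if and only if $N>d(pq-r^2-r)$.

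Two questions are not settled here. We do not know whether (M) by itself implies (R) in all cases. We also have no criterion for (H) that is valid for all $X$; Proposition~\ref{cube} shows that (R) is not one.

\section{Symbolic Powers and Colliding Points}

This section contains the reformulations of (R) and (M) with which we shall work. Our terminology for singularities of pairs is that of \cite{KM}.

\subsection{Discrepancies}
If $F$ is a prime divisor over a klt variety $B$, then $A_B(F)$ denotes its log discrepancy. We write $A=A_V$. Suppose that $B$ is affine and that $S$ is a prime divisor over $B$. For $m\in\Z$, let $\fa_m=\{g\in\C[B]:\ord_Sg\ge m\}$, and put
$$
\tau_S(F)=\inf_{m\ge1}\frac{\ord_F\fa_m}{m},\qquad
\cB=\Spec\bigoplus_{m\in\Z}\fa_m\eps^{-m},\qquad
B_0=\Spec\bigoplus_{m\ge0}\fa_m/\fa_{m+1}.
$$
Here $\fa_m\eps^{-m}$ has degree $m$. The function $\eps:\cB\to\Aff^1$ is flat, its zero fibre is the integral scheme $B_0$, and $\cB\setminus B_0=B\times\Gm$. The following lemma is well known in the theory of plt blow-ups.

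\begin{lemma}\label{cone}
Assume that $rK_B\sim0$ for some $r\ge1$ and that $\bigoplus_{m\ge0}\fa_m$ is finitely generated. Then $B_0$ is klt if and only if $A_B(F)>A_B(S)\,\tau_S(F)$ for all $F\ne S$.
\end{lemma}

\begin{proof}
Let $(v,i)$ denote the valuation $\sum g_l\eps^l\mapsto\min_l(v(g_l)+il)$. The ring of $\cB$ is the subring of $\C[B][\eps^{\pm1}]$ on which $(\ord_S,1)$ is nonnegative. So $\cB$ is normal and $(\ord_S,1)=\ord_{B_0}$. The $\Gm$-invariant divisorial valuations with a centre on $\cB$ are the $(q\ord_F,i)$ with $q\ge1$ and $0\le i\le q\tau_S(F)$ (cf.\ \cite[\S4]{BHJ}).

Let $\sigma$ generate $rK_B$. With respect to the form $\sigma'=\sigma\wedge(d\eps/\eps)^{\otimes r}$, the valuation $(q\ord_F,i)$ has log discrepancy $qA_B(F)$. Hence $\eps^{-rA_B(S)}\sigma'$ generates $r(K_{\cB}+B_0)$, and the log discrepancy for the pair $(\cB,B_0)$ is $qA_B(F)-iA_B(S)$. The numbers $\tau_S(F)$ are rational by finite generation, and the pair has an equivariant log resolution. So the stated inequalities hold exactly when $(\cB,B_0)$ is plt. By adjunction and its inversion \cite[5.50, 5.51]{KM}, this means that $B_0$ is klt.
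\end{proof}

Let $E$ be the divisor over $V$ for which $\ord_E$ is the order of vanishing along $X$. Then $A(E)=c$, and the valuation ideals of $E$ are the $I^{(m)}$. We write $\tau=\tau_E$. Since the blow-up of a smooth subvariety is plt,
\begin{equation}\label{smoothpart}
A(F)>c\,\tau(F)\quad\text{if $F\ne E$ and the centre of $F$ is not contained in $X_{\sing}$.}
\end{equation}
By \cite[\S2]{JM}, the log canonical threshold of the sequence of symbolic powers is
$$
\lambda(I)=\sup_m\ m\lct(I^{(m)})=\inf_F\frac{A(F)}{\tau(F)}.
$$

\begin{lemma}\label{extract}
Suppose $\lambda(I)>c-1$. Then $\bigoplus I^{(m)}$ is finitely generated, $B=\Proj\bigoplus I^{(m)}$ is $\Q$-factorial and klt, $E$ is a divisor on $B$, and
\begin{equation}\label{onB}
\tau(F)=\ord_F(E),\qquad A(F)=A_B(F)+(c-1)\tau(F)\quad\text{for all }F.
\end{equation}
Conversely, if $\bigoplus I^{(m)}$ is finitely generated and $B$ is klt, then $\lambda(I)>c-1$.
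\end{lemma}

\begin{proof}
If $c=1$, then $B=V$ and there is nothing to prove. Otherwise, general elements of a suitable $I^{(m)}$ give a klt pair $(V,\Delta)$ with $\ord_E\Delta>c-1$. By \cite[Cor.~1.4.3]{BCHM}, there is a projective birational morphism $\beta:B\to V$, with $B$ $\Q$-factorial, whose only exceptional divisor is $E$. The crepant pull-back of $\Delta$ is effective, so $B$ is klt. As $V$ is smooth, $-E$ is $\beta$-ample. Now use $\beta_*\cO_B(-mE)=I^{(m)}$ and $K_B=\beta^*K_V+(c-1)E$. For the converse, \eqref{onB} holds again, and it gives $\lambda(I)=c-1+\lct(B;E)$.
\end{proof}

\subsection{Contact Loci}
We need two facts about arcs on $V$, both from \cite{ELM} (see also \cite{dFEI}). First, take the arcs on a smooth model that have contact order $q\ge1$ with $F$ at a general point of $F$. The closure of their image in the arc space of $V$ is an irreducible cylinder $C(F,q)$ of codimension $qA(F)$, and its general arc induces the valuation $q\ord_F$. Second, every closed irreducible cylinder that does not dominate $V$ is contained in some $C(F,q)$ inducing the same valuation.

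Define a closed subset of $\cJ_{k-1}(X)$ by
$$
S_k=S_k(X)=\{x(t)\bmod t^k:\ \ord_tg(x(t))\ge km\ \text{ for all $m\ge1$ and $g\in I^{(m)}$}\}.
$$
The condition does not depend on the representative $x(t)$. This follows from Taylor's formula, since derivatives of order $l$ carry $I^{(m)}$ into $I^{(m-l)}$. For any set $Z$ of jets, let $Z^{\sing}$ be the subset where $x(0)\in X_{\sing}$.

\begin{proposition}\label{criterion}
The following are equivalent, and they imply $\lambda(I)=c$.
\begin{enumerate}
\item[(i)] Condition {\rm(R)} holds.
\item[(ii)] $A(F)>c\,\tau(F)$ for every prime divisor $F\ne E$ over $V$.
\item[(iii)] $\dim S_k^{\sing}<kn$ for every $k\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each of (i) and (ii) implies that $\bigoplus I^{(m)}$ is finitely generated. For (i), lift homogeneous generators of $G(I)$, and note that in a fixed degree $I^{(m)}$ vanishes for large $m$. For (ii), we have $\lambda(I)=c$ and Lemma~\ref{extract} applies. By Lemma~\ref{cone} for $(V,E)$, condition (ii) then says that $\Spec G(I)$ is klt. The proof of that lemma, with $r=1$, shows that $\Spec G(I)$ has trivial canonical class when it is normal. So it is klt if and only if it has rational singularities \cite[5.24]{KM}.

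Suppose that $S_k^{\sing}$ has a component of dimension at least $kn$. Its preimage in the arc space has codimension at most $kc$. The associated pair $(F,q)$ satisfies $qA(F)\le kc$ and $q\tau(F)\ge k$, and $F$ is centred in $X_{\sing}$. So (ii) fails.

Conversely, suppose that $F\ne E$ and $A(F)\le c\tau(F)$. By \eqref{smoothpart}, $F$ is centred in $X_{\sing}$. For $k=A(F)$, the cylinder $C(F,c)$ has codimension $kc$ and maps into $S_k^{\sing}$. So (iii) fails.
\end{proof}

\subsection{Colliding Points}\label{collide}
We now replace $t^k$ by a variable polynomial. This construction occurs in \cite[\S3.4]{BD}, and a one-parameter version of it is used in \cite{XZ}. For $k=2$ it leads to the tangent star cone of \cite{SUV}.

Let $\HH_k\cong\Aff^k$ be the space of monic polynomials $f(t)$ of degree $k$. We regard a point of $\Aff^{kN}\times\HH_k$ as a pair $(x,f)$ with $x\in(\C[t]/(f))^N$. Consider the pairs for which $x$ is a morphism from $\Spec\C[t]/(f)$ to $X_{\reg}$. They form a variety $\cP_k^\circ$ that is smooth over $\HH_k$, with irreducible fibres of dimension $kn$. Let $\cP_k=\cP_k(X)$ be its closure, and let $L_k$ be the set-theoretic fibre of $\cP_k$ over $t^k$.

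Multiplication of monic polynomials is \'etale at pairwise coprime factors. Together with the Chinese remainder theorem, this shows that, as a set,
\begin{equation}\label{factor}
\text{the fibre of $\cP_k$ over }\textstyle\prod_i(t-a_i)^{k_i}\text{ is }\prod_iL_{k_i}\qquad(a_i\text{ distinct}).
\end{equation}
Over the squarefree polynomials, evaluation at the roots identifies $\cP_k$, \'etale locally on $\HH_k$, with the constant family $X^k$.

Let $(T,0)$ be a smooth pointed curve, with a morphism to $\HH_k$ that sends $0$ to $t^k$ and the other points to squarefree polynomials. Let $Z_T\subset\Aff^{kN}$ be the flat limit at $0$ of the corresponding copies of $X^k$. It is a graded subscheme with Hilbert series $H(X)^k$, and all its irreducible components have dimension $kn$. Its support lies in $L_k$. Over $X_{\reg}$ it coincides, as a scheme, with $P_k$.

\begin{proposition}\label{limit}
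We have $H(P_k)\le H(X)^k$ coefficientwise, with equality if and only if $Z_T=P_k$ as schemes. Moreover, the following are equivalent: $e(P_k)=e(X)^k$; some $Z_T$ is irreducible; $L_k=P_k$.
\end{proposition}

\begin{proof}
The first statement holds because $P_k\subset Z_T$. Since $Z_T$ is equidimensional and is generically reduced along $P_k$, we have $e(P_k)=e(Z_T)$ exactly when $Z_T$ is irreducible. This applies to every $T$. Finally, each point of $L_k$ lies on a curve in $\cP_k$ along which $f$ is generically squarefree, so $L_k$ is the union of the supports of the $Z_T$.
\end{proof}

\section{Multiplicity}

Symbolic powers enter the problem through the following observation.

\begin{lemma}\label{LinS}
$L_k\subset S_k$.
\end{lemma}

\begin{proof}
Let $g\in I^{(m)}$ and $(x,f)\in\cP_k^\circ$ with $f$ squarefree, and represent $x$ by polynomials of degree less than $k$. At each root $a$ of $f$, the function $g$ vanishes to order at least $m$ at $x(a)$. So $f^m$ divides $g(x(t))$. This is a closed condition, and hence it holds on all of $\cP_k$.
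\end{proof}

To go in the opposite direction we must construct elements of $L_k$. For this we use the following theorem.

\begin{proposition}[{Z.~Xu \cite[Thm.~1.1]{Xu}}]\label{free}
Every klt Fano variety $Y$ of positive dimension admits a nonconstant morphism $\PP^1\to Y_{\reg}$ under which the tangent bundle pulls back to a globally generated bundle.
\end{proposition}

In the next two lemmas we keep the notation and hypotheses of Lemma~\ref{cone}, and we assume that $B_0$ is klt. A morphism $\phi:\Aff^2\setminus0\to(B_0)_{\reg}$ has \emph{degree} $j$ if $\phi(zs,zt)=z^j\cdot\phi(s,t)$ for $z\in\Gm$. In this case $\phi^*T_{B_0}$ descends to a vector bundle $\cE$ on $\PP^1$. We call $\phi$ \emph{free} if $\cE$ is globally generated.

\begin{lemma}\label{freecone}
There are $j\ge1$ and a dense open set $\Omega\subset B_0$ such that each point of $\Omega$ equals $\phi(0,1)$ for some free $\phi$ of degree $j$.
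\end{lemma}

\begin{proof}
Let $W$ be a general fibre of $B_0\to\Spec\C[B]/\fa_1$. It is a positively graded klt variety. The action of $\Gm$ on it is generically free, because $\ord_S$ has value group $\Z$. Give $\Aff^1$ weight one. Then $W\times\Aff^1$ is a klt cone on which $\Gm$ acts freely in codimension one. Hence $Y=((W\times\Aff^1)\setminus0)/\Gm$ is a klt Fano variety (see \cite{Ko04}).

Apply Proposition~\ref{free} to $Y$. A general deformation of the resulting curve avoids any given subset of codimension two \cite[II.3.7]{Ko96}. So we may assume that the quotient map is a $\Gm$-torsor along the curve. Since $\cO_Y(1)$ is ample, the curve lifts to a map $\Aff^2\setminus0\to W_{\reg}\times\Aff^1$ of some degree $j\ge1$. Let $\phi$ be its first component, and let $\cE_W$ be the descent of $\phi^*T_W$. The Euler sequence
$$
0\to\cO\to\cE_W\oplus\cO(j)\to T_Y|_{\PP^1}\to0
$$
shows that $\cE_W$ is globally generated. As $W$ is a general fibre, $W_{\reg}\subset(B_0)_{\reg}$, and $\cE$ is an extension of a trivial bundle by $\cE_W$. Thus $\phi$ is free.

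Maps of degree $j$ are the sections of a smooth fibration over $\PP^1$, and $\cE$ is the normal bundle of the section $\phi$. Since $H^1(\cE(-1))=0$, evaluation at $(0,1)$ is smooth at $\phi$. Freeness is an open condition, and the lemma follows.
\end{proof}

Let $\gamma:\C[B]\to\C[[t]]$ be an arc with $\gamma(\fa_m)\subset(t^{jm})$ for all $m\ge0$. Sending $g\in\fa_m$ to the coefficient of $t^{jm}$ in $\gamma(g)$ defines a point $b_\gamma\in B_0$.

\begin{lemma}\label{wedge}
If $b_\gamma\in\Omega$, then there is a morphism $\psi:\Spec\C[[s,t]]\to B$ that restricts to $\gamma$ on $s=0$ and maps the punctured spectrum into $B_{\reg}$.
\end{lemma}

\begin{proof}
Choose a free $\phi$ of degree $j$ with $\phi(0,1)=b_\gamma$. Put $U_l=(\Aff^2\setminus0)\times\Spec\C[\eta]/(\eta^l)$, with $\deg s=\deg t=1$ and $\deg\eta=-1$. We construct compatible morphisms $\Phi_l:U_l\to\cB$ of degree $j$ such that $\Phi_1=\phi$, $\Phi_l^*\eps=\eta^j$, and
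$$
\Phi_l^*(g\eps^{-m})|_{s=0}=\eta^{-jm}\gamma(g)(\eta t)\qquad(g\in\fa_m).
$$
The map $\eps:\cB\to\Aff^1$ is smooth along the image of $\phi$. So $\Phi_l$ has extensions $\Phi_{l+1}$ of the required kind over each of the two standard charts of $\PP^1$. Two extensions differ by a derivation with values in the ideal $(s\eta^l)$, so the local extensions form a torsor under $\cE(l-1)$. As $H^1(\cE(l-1))=0$, a global extension exists.

Regular functions on $\Aff^2\setminus0$ are polynomials. Taking degree zero parts, passing to the limit and setting $\eta=1$, we obtain $\psi^*:\C[B]\to\C[[s,t]]$. It restricts to $\gamma$, and
$$
\psi^*g\equiv\phi^*(g\eps^{-m})\mod(s,t)^{jm+1}\qquad(g\in\fa_m,\ m\ge0).
$$
Let $g\eps^{-m}$ run through the homogeneous functions of degree $m\ge0$ that vanish where $\eps$ is not smooth. These $g$ vanish on $B_{\sing}$. The forms $\phi^*(g\eps^{-m})$ have no common zero on $\Aff^2\setminus0$. So the series $\psi^*g$ generate an ideal containing a power of $(s,t)$.
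\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Condition {\rm(R)} holds if and only if {\rm(M)} holds and $\lambda(I)>c-1$.
\end{theorem}

By Lemma~\ref{extract}, the last inequality says that the symbolic Rees algebra is finitely generated and that its $\Proj$ is klt.

\begin{proof}
Assume (R). Then $\lambda(I)=c$. By Lemma~\ref{LinS}, a component of $Z_T$ other than $P_k$ would be a $kn$-dimensional subset of $S_k^{\sing}$. Proposition~\ref{criterion} excludes this, and (M) follows from Proposition~\ref{limit}.

Now assume that $\lambda(I)>c-1$ and that (R) fails. We shall find $k$ with $L_k\ne P_k$. Let $\beta:B\to V$ be as in Lemma~\ref{extract}. We first note the following.
\begin{itemize}
\item[$(*)$] If $\alpha$ is a jet modulo $t^{l+1}$ on $B_{\reg}$ with contact order exactly $l\ge1$ along $E$, then $\beta\alpha\bmod t^l$ lies in $L_l$.
\end{itemize}
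Indeed, represent $\alpha$ by a holomorphic disc in a coordinate chart. A general small translate of the disc meets $E$ transversally, at $l$ distinct parameter values near $0$. Since $\beta(E)=X$, this gives a point of $\cP_l$. These points converge to $(\beta\alpha\bmod t^l,t^l)$. Being an inclusion of constructible sets, $(*)$ also holds over any extension field of $\C$.

By Proposition~\ref{criterion} and \eqref{onB}, the pair $(B,E)$ is not plt. Let $\theta\le1$ be the log canonical threshold of $E$. Then $(B,\theta E)$ is log canonical but not plt. By \cite[Thm.~1.5]{Ku}, whose input from the minimal model program is supplied by \cite{BCHM}, there is a birational morphism $B'\to B$ with a single exceptional divisor $S$ such that $-S$ is relatively ample, $(B',S)$ is plt, and $A_B(S)=\theta\ord_S(E)$. By \eqref{onB},
\begin{equation}\label{bad}
0<A(S)\le c\,\tau(S),
\end{equation}
and so $S$ is centred in $X_{\sing}$ by \eqref{smoothpart}.

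Replace $B$ by an affine open set meeting the centre of $S$ on which $rK_B\sim0$ and $rE=\operatorname{div}(h)$ for some $r\ge1$. The algebra of valuation ideals of $S$ is finitely generated, and $A_B(F)-A_B(S)\tau_S(F)$ is the log discrepancy of $F$ for $(B',S)$. So $B_0$ is klt by Lemma~\ref{cone}. Let $j$ and $\Omega$ be as in Lemma~\ref{freecone}.

Consider the arcs $\gamma$ with contact order $j$ along $S$ at a general point of $S$. The closure of the set of points $b_\gamma$ is $\Gm$-stable, as one sees by rescaling $t$. No nonzero homogeneous function vanishes on it, so it is all of $B_0$. Hence a general such $\gamma$ satisfies $b_\gamma\in\Omega$ and $\ord_t\gamma(h)=jr\tau(S)$. Let $\psi$ be given by Lemma~\ref{wedge}.

On the punctured spectrum, $\psi^*E$ is a Cartier divisor. It has an equation $f\in\C[[s,t]]$, and $f^r$ is a unit times $\psi^*h$. Therefore $k=j\tau(S)$ is a positive integer and $\ord_tf(0,t)=k$. By Weierstrass preparation, we may take $f\in\C[[s]][t]$ monic with $f(0,t)=t^k$. Then $(\beta\psi\bmod f,\ f)$ is a $\C[[s]]$-valued point of $\Aff^{kN}\times\HH_k$.

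Let $a$ be a root of $f$, of multiplicity $l$, in an algebraic closure of $\C((s))$. Reducing $\psi$ modulo $f^2$ gives a jet on $B_{\reg}$ at $t=a$ with contact order exactly $l$ along $E$. By $(*)$ and \eqref{factor}, the generic point of $\Spec\C[[s]]$ maps into $\cP_k$. So does the closed point, that is, $\beta\gamma\bmod t^k\in L_k$.

Thus $C(S,j)$ maps into $L_k^{\sing}$. Its codimension is $jA(S)$, which is at most $kc$ by \eqref{bad}. Hence $\dim L_k^{\sing}\ge kn$ and $L_k\ne P_k$. By Proposition~\ref{limit}, (M) fails.
\end{proof}

As an application we treat Schubert varieties. The cominuscule flag varieties are the Grassmannians, the Lagrangian and maximal orthogonal Grassmannians, the quadrics, and two exceptional varieties. On the standard affine chart centred at a torus-fixed point of such a variety, a one-parameter subgroup acts by scalars. So a Schubert variety through that point meets the chart in a cone. These cones include all generic, symmetric and Pfaffian determinantal varieties and all one-sided ladder determinantal varieties.

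\begin{corollary}\label{schubert}
Let $X$ be the intersection of a Schubert variety in a cominuscule flag variety with the standard chart centred at one of its torus-fixed points. Then {\rm(R)} holds, and $e(P_k)=e(X)^k$ for all $k$.
\end{corollary}

\begin{proof}
Let $\mathbf G$ be the adjoint group, $\mathbf U$ a maximal unipotent subgroup, $\rho$ the half-sum of the positive roots, and $\varpi$ the dominant minuscule coweight defining the flag variety. In the affine Grassmannian, let $\mathrm{Gr}^{k\varpi}$ be the $\mathbf G[[t]]$-orbit of $t^{k\varpi}$. Then $\mathrm{Gr}^{\varpi}$ is the flag variety, and a comparison of stabilizers gives $\mathrm{Gr}^{k\varpi}=\cJ_{k-1}(\mathrm{Gr}^{\varpi})$. The Schubert variety is the closure of $\mathbf Ut^\mu$ for a Weyl conjugate $\mu$ of $\varpi$, and $n=\langle\rho,\varpi+\mu\rangle$. The chart is $x\mapsto w\exp(x)t^\varpi$, where $w$ represents a Weyl group element and $x$ lies in the $\varpi$-weight one part $V$ of the Lie algebra.

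By \cite[Thm.~3.2]{MV}, $\mathrm{Gr}^{k\varpi}$ meets finitely many of the orbits $\mathbf U((t))t^\chi$, and the intersections have dimension $\langle\rho,k\varpi+\chi\rangle$. For $\chi=k\mu$ the intersection is $\mathbf U[[t]]t^{k\mu}$ (see \cite[\S5]{NP}), which consists of the jets of the open Schubert cell.

Take an irreducible representation with lowest weight $\nu$, and let $\xi$ be a nonzero $\mathbf U$-invariant linear form on it. For a vector $u$ of $\varpi$-weight $i(u)$, put $g_u(x)=\xi(w\exp(x)u)$. If the point $w\exp(x(t))t^{k\varpi}$ lies in $\mathbf U((t))t^\chi$, then
$$
\langle\nu,\chi\rangle=\min_u\bigl(k\,i(u)+\ord_tg_u(x(t))\bigr).
$$
Applying this with $k=1$ to the arcs through a general point of $X$, we find $\ord_Eg_u\ge\langle\nu,\mu\rangle-i(u)$. For $x\in S_k$ it then gives $\langle\nu,\chi\rangle\ge\langle\nu,k\mu\rangle$ for all antidominant $\nu$. So either $\chi=k\mu$, in which case $x(0)\in X_{\reg}$, or $\langle\rho,k\varpi+\chi\rangle<kn$. Hence $\dim S_k^{\sing}<kn$, and Proposition~\ref{criterion} and Theorem~\ref{main} apply.
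\end{proof}

\section{Rational Singularities}

Here we draw a conclusion from (M) alone. For a reduced equidimensional scheme $Z$, we regard the sections of the dualizing sheaf $\omega_Z$ as rational forms of top degree, and we call them \emph{dualizing forms}. We use the following standard properties (see \cite{KW}).
\begin{enumerate}
\item[(D1)] A form is dualizing if it is so in codimension one. At smooth points, dualizing means regular. The notion is compatible with products and with \'etale maps.
\item[(D2)] Let $g_1,\dots,g_k$ cut out a subset $Z'$ of pure codimension $k$. Suppose that at the generic points of $Z'$ the scheme $Z$ is smooth and the $dg_i$ are independent. If $\Theta$ is dualizing on $Z$, then its residue $\Theta/dg_1\wedge\dots\wedge dg_k$ is dualizing on the reduced scheme $Z'$.
\item[(D3)] The trace of a dualizing form under a finite map of germs onto a smooth germ is regular.
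\end{enumerate}
Property (D2) does not require $Z$ to be Cohen-Macaulay. It follows from adjunction on a general complete intersection of the same dimension containing $Z$.

\begin{lemma}\label{pole}
Let $Z$ be reduced of pure dimension $d+1$, and let $(w,s):Z\to\Aff^d\times\Aff^1$ be generically \'etale on each component, with $s\,\Omega_{Z/\Aff^{d+1}}=0$. Suppose that $s^{-m}dw_1\wedge\dots\wedge dw_d\wedge ds$ is dualizing, and that $w(\{s=0\})$ is nonempty of dimension at least $d-\kappa$. Then $m\le\kappa$.
\end{lemma}

\begin{proof}
Let $Z_0$ be a component of $\{s=0\}$ whose image has dimension $d-\kappa'$, where $\kappa'\le\kappa$. Near its generic point, choose regular functions $z_1,\dots,z_d$ that restrict to a transcendence basis of $\C(Z_0)$, with $d-\kappa'$ of them among the $w_i$. Each $s\,dz_i$ is a regular combination of $dw_1,\dots,dw_d,ds$. So $s^{\kappa'}dz\wedge ds$ is a regular multiple of $dw\wedge ds$, and $s^{\kappa'-m}dz\wedge ds$ is dualizing. At a general point of $Z_0$, the map $(z,s)$ is a finite map of germs. The trace of the last form is a positive integer times $s^{\kappa'-m}dz\wedge ds$. By (D3), $m\le\kappa'$.
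\end{proof}

We shall apply this lemma to a slice of $\cP_k$. The choice of slice is suggested by Drinfeld's use of the Weierstrass factor of a Jacobian in \cite{Dr}.

\begin{theorem}\label{rational}
Suppose that {\rm(M)} holds, and let $\pi:Y\to X$ be a resolution. Then $\pi_*\omega_Y=\omega_X$. In particular, if $X$ is Cohen-Macaulay, then it has rational singularities.
\end{theorem}

\begin{proof}
The second statement follows from the first by Kempf's criterion \cite[5.12]{KM}. Let $\omega\ne0$ be a dualizing form on $X$, and let $F$ be a prime divisor on $Y$. We must show that $\ord_F\omega\ge0$. We use only that $L_k=P_k$ for all $k$, and we forget the grading.

Choose linear coordinates $(x,y)$ on $V$ such that $x=(x_1,\dots,x_n):X\to\Aff^n$ is finite. Write $\omega=(\rho_1/\rho_2)\,dx_1\wedge\dots\wedge dx_n$ with $\rho_i\in\C[X]$, and put
$$
m_i=\ord_F\rho_i,\qquad \kappa=\ord_F(dx_1\wedge\dots\wedge dx_n).
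$$
The claim is that $m_2-m_1\le\kappa$. Every nonzero ideal of $\C[X]$ meets $\C[x]\setminus0$. So there is a nonzero $\delta\in\C[x]$ that annihilates $\Omega_{X/\Aff^n}$, is divisible by $\rho_1\rho_2$ in $\C[X]$, and has $k:=\ord_F\delta>0$. Where $\delta\ne0$, the map $X\to\Aff^n$ is \'etale and the $\rho_i$ are units.

Fix $b\ge\max(k,\kappa)$. Let $\Aff^d$, with $d=n(b+1)$, be the space of $x(t)\in\C[t]^n$ of degree at most $b$, and let $dw$ be its standard volume form. Put
$$
\widetilde{\cP}=\{(x,y,f):x\in\Aff^d,\ ((x\bmod f,\,y),f)\in\cP_k\}\cong\cP_k\times\Aff^{d-kn}.
$$
For $g\in\C[X]$, let $\Nm(g)$ be the determinant of multiplication by $g(x,y)$ on $\C[t]/(f)$. This is a regular function on $\widetilde{\cP}$. With $df$ the standard volume form of $\HH_k$, define
$$
\Theta=\frac{\Nm(\rho_1)}{\Nm(\rho_2)}\,dw\wedge df.
$$

\emph{Step 1: $\Theta$ is dualizing.} Where $f$ is squarefree, $\widetilde{\cP}$ is \'etale locally the product of $X^k$ and a smooth variety, and $\Theta$ is a unit times the product of $\omega^{\boxtimes k}$ and a volume form. Where $\delta(x(a))\ne0$ for all roots $a$ of $f$, the variety $\widetilde{\cP}$ is \'etale over $\Aff^d\times\HH_k$ and $\Theta$ is regular. By \eqref{factor}, every fibre of $\cP_k$ is an irreducible product $\prod P_{k_i}$ of dimension $kn$. So the remaining points have codimension at least two, and (D1) applies.

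\emph{Step 2: the slice.} On $\widetilde{\cP}\times\Aff^1$, with last coordinate $s$, divide $\delta(x(t))-s$ by $f$. Let $h$ be the quotient, and restrict to the open set where $h$ and $f$ are coprime. Let $\cN$ be the reduced zero set of the $k$ coefficients of the remainder. On $\cN$ we have
\begin{equation}\label{slice}
\delta(x(t))-s=fh.
\end{equation}
Along $\cN$, the derivative of the remainder with respect to $f$ is multiplication by $-h$ on $\C[t]/(f)$, which is invertible. If $s\ne0$, then $\delta(x(a))\ne0$ at every root $a$ of $f$. So at such points $\widetilde{\cP}$ is smooth, the $k$ equations have independent differentials, and $(x,s):\cN\to\Aff^d\times\Aff^1$ is \'etale.

Now let $s=0$, and let $f$ have $l$ distinct roots $a_i$ with multiplicities $k_i$. The jet at $a_i$ lies in $P_{k_i}$ and satisfies $\delta(x(a_i))=0$, so it varies in a set of dimension at most $k_in-1$. These points of $\cN$ therefore form a set of dimension at most
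$$
l+(kn-l)+(d-kn)=d.
$$
Every component of $\cN$ has dimension at least $d+1$. Hence none of them lies in $\{s=0\}$, and $\cN$ has pure dimension $d+1$. By (D2), the form $(\Nm(\rho_1)/\Nm(\rho_2))\,dw\wedge ds$ is dualizing on $\cN$.

Next, $s$ annihilates $\Omega_{\cN/\Aff^{d+1}}$. To see this, let $\partial$ be a derivation of $\cO_{\cN}$ into a module $M$ that kills $s$ and the coefficients of $x$. By \eqref{slice} and coprimality, it kills the coefficients of $f$. So it induces a $\C[x]$-derivation $\C[X]\to M[t]/(f)$. This derivation is annihilated by $\delta$, which acts as $s$ by \eqref{slice}. Thus $s\,\partial y=0$.

\emph{Step 3: the arcs through $F$.} Let $\gamma$ be an arc on $Y$ transversal to $F$ at a general point. Since $\cJ_{k-1}(Y)$ is irreducible, $\pi\gamma\bmod t^k$ lies in $P_k$. Truncating the coordinates of $\pi\gamma$, and taking $f=t^k$ and $s=0$, we get a point $o\in\cN$. Varying $\gamma$ and replacing $t$ by $t-a$, we get an irreducible subset of $\cN\cap\{s=0\}$ through $o$.

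The image of this subset in $\Aff^d$ has dimension at least $d-\kappa$. Indeed, the differential of $\cJ_b(Y)\to\cJ_b(\Aff^n)=\Aff^d$ at $\gamma$ is multiplication by the Jacobian matrix, whose determinant has order $\kappa$. Its kernel thus has dimension $\kappa$. The condition $\gamma(0)\in F$ costs one further dimension. The parameter $a$ restores it, because $a$ is a root of the nonzero polynomial $\delta(x(t))$.

\emph{Step 4: the norms at $o$.} Let $\widehat{\cO}$ be the completed local ring of $\cN$ at $o$. Put $\tilde y=y+y^*f$, where the constant vector $y^*$ is chosen so that $(x,\tilde y)\equiv\pi\gamma\bmod t^{k+1}$ at $o$. Lift $\rho_i$ to $R$ and write $\delta=\rho_i\sigma_i+g_i$ with $g_i\in I$. Then $g_i(x,\tilde y)=fh_i$, where the constant term of $h_i$ vanishes at $o$. So $h_i-h$ is a unit of $\widehat{\cO}[[t]]$.

Since $m_i\le k$, the series $\rho_i(x,\tilde y)$ is a unit times a Weierstrass polynomial $q_i$ of degree $m_i$. By \eqref{slice}, we have $s\equiv f(h_i-h)\bmod q_i$. Up to units, $\Nm(\rho_i)$ is the resultant of $f$ and $q_i$. This is the determinant of multiplication by $f$ on $\widehat{\cO}[t]/(q_i)$, which is a unit times $s^{m_i}$.

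It follows that $s^{m_1-m_2}dw\wedge ds$ is dualizing near $o$. Lemma~\ref{pole} gives $m_2-m_1\le\kappa$.
\end{proof}

\section{Hilbert series}

Fix integers $0\le r<p\le q$, and let $D\subset\Aff^{pq}$ be the variety of $p\times q$ matrices of rank at most $r$. The theorem of Xu and Zuo \cite{XZ} says that $D$ satisfies (H). The next lemma uses the quotient construction from their proof. For the orbit structure and set-theoretic equations of $P_k(D)$, see also \cite{Do,CZ}.

\begin{lemma}\label{generic}
The variety $P_k(D)$ is Cohen-Macaulay. It equals $S_k(D)$, and it consists of the matrices over $\C[t]/(t^k)$ whose image has length at most $kr$.
\end{lemma}

\begin{proof}
The endomorphisms $\nu$ of $\C^{kr}$ with $\nu^k=0$ form the closure of the conjugacy class with $r$ Jordan blocks of size $k$. This closure has rational singularities \cite{KP}. Consider the triples $(\nu,\alpha,\alpha')$, where $\alpha:\C^q\to\C^{kr}$ and $\alpha':\C^{kr}\to\C^p$ are linear. By the first fundamental theorem \cite{LP}, the map
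$$
(\nu,\alpha,\alpha')\mapsto\sum_{l<k}\alpha'\nu^{k-1-l}\alpha\ t^l
$$
identifies their quotient by $GL_{kr}$ with a closed subvariety $Q\subset\Aff^{kpq}$. By \cite{Bo}, $Q$ has rational singularities, and so it is Cohen-Macaulay.

The points of $Q$ are the matrices that factor through a $\C[t]/(t^k)$-module of length $kr$, that is, those whose image has length at most $kr$. A general point of $Q$ factors through a free module of rank $r$, so $Q\subset P_k(D)$. By Lemma~\ref{LinS}, $P_k(D)\subset S_k(D)$. Finally, let $x\in S_k(D)$ have nonzero Smith invariants $t^{\mu_1},\dots,t^{\mu_l}$. The $l$-minors vanish to order at least $l-r$ along $D$, so $\sum\mu_i\ge k(l-r)$. The image of $x$ therefore has length $\sum(k-\mu_i)\le kr$.
\end{proof}

We call a $p\times q$ matrix $\varphi$ over $R$ \emph{homogeneous} if $\varphi(0)=0$ and there are integers $a_i,b_j$ such that each $\varphi_{ij}$ is a form of degree $a_i+b_j$.

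\begin{theorem}\label{hilbert}
Suppose that the prime ideal $I$ is generated by the $(r+1)$-minors of a homogeneous $p\times q$ matrix $\varphi$, and that $c=(p-r)(q-r)$. Then {\rm(H)}, {\rm(M)} and {\rm(R)} are equivalent. If they hold, then each $P_k$ is Cohen-Macaulay and is the scheme-theoretic preimage of $P_k(D)$ under the map on jets induced by $\varphi$.
\end{theorem}

\begin{proof}
Clearly (H) implies (M), and so does (R) by Theorem~\ref{main}. Assume (M). Let $Q_k$ be the scheme-theoretic preimage of $P_k(D)$, and let
$$
\cQ_k=\{(x,f):(\varphi(x)\bmod f,\ f)\in\cP_k(D)\}.
$$
This closed set contains $\cP_k^\circ$ as an open subset. Its fibre over $t^k$ is the support of $Q_k$. It is a cone for the action $(x(t),f(t))\mapsto(z^k\cdot x(t/z),\,z^kf(t/z))$, whose weights are positive.

We show by induction that $\cQ_k=\cP_k$. This is clear for $k=1$. Let $k\ge2$, and suppose that the union $\cQ'$ of the components other than $\cP_k$ is nonempty. Then $\cQ'$ contains the vertex. By \eqref{factor}, for $D$ and for $X$, and by induction, $\cQ'$ lies over the curve of polynomials $(t-a)^k$. It does not meet $\cP_k^\circ$, and $L_k=P_k$. Hence
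$$
\dim(\cQ'\cap\cP_k)\le1+\dim P_k^{\sing}\le kn.
$$
On the other hand, $\cQ_k$ is cut out by $kpq$ equations in $\Aff^{kN}\times\cP_k(D)$, which has dimension $kn+k+kpq$. This ambient variety is an irreducible positively graded cone, so it is analytically irreducible at its vertex. By Grothendieck's connectedness theorem \cite[Thm.~3.1.7]{FOV}, the germ of $\cQ_k$ at the vertex cannot be disconnected by removing a closed set of dimension less than $kn+k-1$. Since $k\ge2$, this is a contradiction.

Thus $Q_k$ has support $P_k$. It is therefore cut out by a regular sequence in $\Aff^{kN}\times P_k(D)$, and it is Cohen-Macaulay by Lemma~\ref{generic}. It is a subscheme of $\cJ_{k-1}(X)$, so it is generically reduced. Hence $Q_k=P_k$ as schemes.

Choose a curve $T$ as in \S\ref{collide}. Since $D$ satisfies (H), the flat limit of $D^k$ along $T$ is $P_k(D)$. Pulling this family back by $\varphi$ gives a graded subscheme of $\Aff^{kN}\times T$ with general fibre $X^k$ and special fibre $Q_k$. By semicontinuity, $H(P_k)\ge H(X)^k$. Proposition~\ref{limit} gives the opposite inequality, so (H) holds.

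Finally, a polynomial that vanishes to order at least $m$ along $D$ does so at every point of $D$. Its pull-back therefore lies in $I^{(m)}$. So, whether or not (M) holds, Lemma~\ref{generic} gives
\begin{equation}\label{SinQ}
S_k(X)\subset Q_k .
\end{equation}
In our case this yields $S_k(X)=P_k$, and (R) follows from Proposition~\ref{criterion}.
\end{proof}

Under the equivalent conditions of the theorem, $P_k$ is a Cohen-Macaulay variety with Hilbert series $H(X)^k$. So its $a$-invariant is $k$ times that of $X$, and by Stanley's criterion \cite[Thm.~4.4]{St} it is Gorenstein if and only if $X$ is. For general matrices the conditions become numerical.

\begin{corollary}\label{general}
Give $R$ the standard grading, and suppose $N\ge(p-r)(q-r)+2$. Let $I$ be generated by the $(r+1)$-minors of a general $p\times q$ matrix $\varphi$ of forms of degree $d\ge1$. Then {\rm(H)} holds if and only if $N>d\,(pq-r^2-r)$.
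\end{corollary}

\begin{proof}
By generic smoothness, $\varphi$ is transversal to the rank strata on $V\setminus0$. Equivalently, the induced map $GL_p\times GL_q\times(V\setminus0)\to\Aff^{pq}$ is smooth. In particular $I$ is prime of the expected height $c$. We estimate codimensions in $\Aff^{kN}$ of the parts of the scheme $Q_k$ from the preceding proof. By smoothness, the part of $Q_k^{\sing}$ with $x(0)\ne0$ has codimension greater than $kc$.

Let $x=t^ax'$, where $x'(0)\ne0$, $a\ge1$ and $k'=k-da>0$. For $1\le j\le k'$, let $r_j$ be the number of Smith invariants of $\varphi(x')$ of order less than $j$. By Lemma~\ref{generic}, $x\in Q_k$ exactly when $\sum r_j\le kr$, that is, when $\sum(r_j-r)\le dar$. The matrices modulo $t^{k'}$ with given $r_j$ form an orbit of codimension $\sum(p-r_j)(q-r_j)$ (cf.\ \cite{Do}). Moreover
$$
(p-r_j)(q-r_j)\ge c-(p+q-2r-1)(r_j-r),
$$
with equality for $r_j\in\{r,r+1\}$. So these $x$ form a set of codimension at least
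$$
aN+k'c-(p+q-2r-1)dar=kc+a\bigl(N-d(pq-r^2-r)\bigr).
$$
For $a=1$ and $k'>dr$, the bound is attained by taking the last $dr$ of the $r_j$ equal to $r+1$ and the others equal to $r$. Hence, if $N\le d(pq-r^2-r)$, then $Q_k\ne P_k$ for large $k$, and (H) fails by Theorem~\ref{hilbert}.

If $N>d(pq-r^2-r)$, then $N>dc$. So the remaining jets, those of order at least $k/d$, also have codimension greater than $kc$. By \eqref{SinQ} and Proposition~\ref{criterion}, (R) holds, and hence so does (H).
\end{proof}

The case $(p,q,r,d,N)=(2,3,1,1,4)$ is the cone over the twisted cubic, which therefore satisfies none of (H), (M) and (R). We close by showing that Theorem~\ref{hilbert} does not extend to all prime ideals.

\begin{proposition}\label{cube}
Let $X\subset\Aff^{12}$ be the closure of the set of off-diagonal parts $(u_iv_j)_{i\ne j}$ of $4\times4$ matrices of rank one. Then {\rm(R)} and {\rm(M)} hold, but $H(P_2)\ne H(X)^2$.
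\end{proposition}

\begin{proof}
Here $c=5$, and $I$ contains the six $2$-minors that avoid the diagonal. Up to sign they are $\mu_l-\mu_l'$, where $\mu_1,\dots,\mu_6$ are
$$
x_{12}x_{34},\quad x_{21}x_{43},\quad x_{13}x_{42},\quad x_{31}x_{24},\quad x_{14}x_{23},\quad x_{41}x_{32}.
$$
Up to scalars, the only linear relation among the exponent vectors of the $\mu_l/\mu_l'$ is that their sum is zero. So for each $l$ there are positive weights for which $g=\mu_l\prod_{i\ne l}(\mu_i-\mu_i')$ has as its initial form the product of all twelve variables. By semicontinuity and homogeneity, $(V,\operatorname{div}g)$ is log canonical. Hence $A(F)\ge5\tau(F)+\ord_F\mu_l$ for all $F$ and $l$. Since $X$ is toric, $X_{\sing}$ lies in the union of the coordinate hyperplanes. Together with \eqref{smoothpart}, this verifies (ii) of Proposition~\ref{criterion}. Thus (R) and (M) hold.

Suppose $H(P_2)=H(X)^2$. For the family $f=t(t-s)$, the limit $Z_T$ is the normal cone of the diagonal in $X\times X$. It is integral by Proposition~\ref{limit}. So all powers of the ideal $\fd$ of the diagonal are integrally closed. This ideal is generated by the off-diagonal entries of $M=(u_iv_j-u_i'v_j')$, which is a generic matrix of rank two. Its $2$-minors factor as $[ij|kl]=p_{ij}q_{kl}$, where the $p_{ij}$ and $q_{kl}$ are Pl\"ucker coordinates. Put
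$$
\alpha_1=p_{12}p_{34},\qquad\alpha_2=p_{13}p_{42},\qquad\alpha_3=p_{14}p_{23},
$$
and define $\beta_1,\beta_2,\beta_3$ in the same way from the $q_{kl}$. Then $\sum\alpha_i=\sum\beta_i=0$. Each $\alpha_i\beta_i$ is a product of two minors avoiding the diagonal, so it lies in $\fd^4$.

Every monomial $u_iu_jv_kv_l$ with $i\ne j$ and $k\ne l$ lies in $\C[X]$. Hence $\zeta=\alpha_1\beta_2=[12|13]\,[34|42]$ is a function of degree four on $X\times X$. It satisfies
$$
\zeta^2-(\alpha_3\beta_3-\alpha_1\beta_1-\alpha_2\beta_2)\,\zeta+\alpha_1\beta_1\alpha_2\beta_2=0 .
$$
So $\zeta\in\fd^4$, and by degree $\zeta$ is a polynomial in the off-diagonal entries of $M$. But for both roots of $z^2=-3$, the matrix
$$
\begin{pmatrix}z&-1&-1&-1\\1&z&-1&1\\1&1&z&-1\\1&-1&1&z\end{pmatrix}
$$
has rank two, and $\zeta$ takes the value $(1-z)^2$ on it. The two values are different, which is a contradiction.
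\end{proof}

\end{document}
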